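# Global late time evolution of a nonminimally coupled scalar field system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all expanding flat Friedmann solutions for a scalar field with $F(\phi)R$ coupling, an arbitrary positive potential and a perfect fluid. For $F=1-6\xi\phi^2$ with $\xi>0$, we prove that every solution tends to a de Sitter state with $G_{eff}>0$, even if $G_{eff}$ is initially negative. For general $F$, the only alternative is that the field runs to infinity. If the fluid has $w\ge0$, a first order vacuum equation gives a necessary and sufficient condition for such runaways to exist, and the threshold $w=0$ is sharp. We also find the limit of every runaway solution when the coupling and the slope of the potential have limits, including infinite slope. This classifies the futures for $V=V_0e^{\lambda\phi^2}$, and for $V=V_0(1+\phi^p)^2$ with $p$ even, at all values of $\xi$ and $\lambda$.

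## I. Introduction

A scalar field coupled to curvature is one of the simplest models of dark energy with a varying gravitational constant. Such a model may end in a de Sitter state, in power law expansion or in a Big Rip. A basic question is which of these futures follows from given initial data.

This question is usually approached by linearizing an autonomous system at its stationary points. The scaling solutions were obtained in this way in [1], and the asymptotic regimes for power law couplings and potentials in [2]. Shahalam, Myrzakulov and Khlopov [3] considered quadratic coupling. They reported a locally stable de Sitter point for $V=V_0e^{\lambda\phi^2}$, and a point with a zero eigenvalue for $V=V_0(1+\phi^2)^2$. Further potentials were treated in [4]. Without matter, stable de Sitter points are minima of $V/F^2$, and global phase portraits have been drawn for several potentials [5, 6].

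There are also global theorems. Rendall [7] proved a no-hair theorem for minimally coupled homogeneous fields whose potential has a positive lower bound. The work closest to ours is that of Bieli [8]. He allowed a coupling to matter and deduced de Sitter expansion for curvature coupled fields with exponential potentials, for data with $G_{eff}>0$. Related energy arguments appear in [9]. Ringström [10] proved that nondegenerate positive minima are stable under small inhomogeneous perturbations. For a minimally coupled exponential potential with a fluid, the global dynamics was established by Alho, Lim and Uggla [11].

In this paper we keep the flat isotropic setting of [3] and allow arbitrary positive potentials and arbitrary expanding data. We prove three results that, to our knowledge, go beyond these works.

1. Every solution either tends to a de Sitter point or runs away. No condition is placed on the critical points of the potential or on the initial sign of $G_{eff}$. For quadratic coupling with $\xi>0$, no solution runs away.
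2. For $w\ge0$ we give a necessary and sufficient condition for all solutions to tend to de Sitter. It does not involve the fluid. For each $w<0$ it fails for some potential.
3. Every runaway solution tends to an explicit stationary point, provided the coupling and the slope have limits. Bifurcation values and infinite slopes are included. The limiting solutions are known, and what we add is their global attraction.

As an application, we correct the de Sitter example of [3] and settle the meaning of its zero eigenvalue.

Section II sets up the equations. Section III proves the general results and applies them to the two models. Section IV concludes.

## II. Equations of motion

We use the action and units of [3],

$$
S=\frac12\int d^4x\sqrt{-g}\,\Big[\kappa^{-1}F(\phi)R-g^{\mu\nu}\phi_\mu\phi_\nu-2V(\phi)\Big]+S_M,\qquad F=1-\kappa\xi B(\phi), \tag{1}
$$

with $\kappa=8\pi G=6$ and $G_{eff}=G/F$. The functions $F$ and $V$ are smooth on $\mathbb R$, with $F(0)=1$ and $V>0$. The fluid has density $\rho\ge0$ and pressure $w\rho$, where $-1<w<1$. We put $\gamma=3(1+w)\in(0,6)$ and call solutions with $\rho=0$ vacuum solutions.

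In a flat Friedmann–Lemaître–Robertson–Walker background,

$$
FH^2+H\dot F=\dot\phi^2+2V+2\rho, \tag{2}
$$

$$
2F\dot H=-\ddot F+H\dot F-6\dot\phi^2-2\gamma\rho, \tag{3}
$$

$$
\ddot\phi+3H\dot\phi+V_\phi=\tfrac12F_\phi(\dot H+2H^2),\qquad \dot\rho=-\gamma H\rho . \tag{4}
$$

Let $E=F+F_\phi^2/4$. Completing the square in (2), and eliminating $\ddot\phi$ from (3), we obtain

$$
EH^2=(\dot\phi-\tfrac12F_\phi H)^2+2V+2\rho, \tag{5}
$$

$$
2E\dot H=-(6+F_{\phi\phi})\dot\phi^2+4HF_\phi\dot\phi+F_\phi V_\phi-F_\phi^2H^2-2\gamma\rho . \tag{6}
$$

By (5), every solution has $E>0$ and $H\neq0$. We consider expanding solutions, $H>0$, continued maximally to the future. Such data exist at every $\phi$ with $E>0$, whatever the sign of $F$, and the system (4), (6) is regular there.

We assume that $\{E>0\}$ is an interval. This holds for every $\xi$ when $B=\phi^2$, since then $E=1+6\xi(6\xi-1)\phi^2$. On this interval, $F\le0$ implies $F_\phi\ne0$. Hence $I=\{F>0\}$ is also an interval, and on the rest of $\{E>0\}$ the function $F$ increases towards $I$.

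On $I$ we introduce the Einstein frame quantities

$$
\frac{d\chi}{d\phi}=\frac{\sqrt E}{F},\quad U=\frac{2V}{F^2},\quad \ell=-\frac{U_\chi}{U},\quad \beta=\frac{F_\phi}{2\sqrt E},\quad q=(4-\gamma)\beta . \tag{7}
$$

Here $|\beta|<1$ and $|q|<4$. The variable $\chi$ ranges over all of $\mathbb R$. Indeed, $\sqrt E/F\ge\max(F^{-1/2},|F_\phi|/2F)$, and at each end of $I$ either $\ln F$ is unbounded, or the end is infinite and $F$ is bounded.

Let $N=\ln(a\sqrt F)$. Equation (2) gives $\dot N^2>(\dot F/2F)^2$, so $\dot N$ has the sign of $H$. A prime will denote $d/dN$. We define

$$
h=\frac{\dot N}{\sqrt F},\qquad x=\chi',\qquad y=\frac U{h^2},\qquad \Omega=\frac{2\rho}{F^2h^2},\qquad \epsilon=3x^2+\frac\gamma2\Omega . \tag{8}
$$

These variables differ from those of [3], and they are regular at $\phi=0$. Equations (2)–(4) become

$$
x^2+y+\Omega=1,\qquad h'=-\epsilon h, \tag{9}
$$

$$
x'=-(3-\epsilon)x+\tfrac12(\ell y+q\Omega),\qquad y'=(2\epsilon-\ell x)y,\qquad \Omega'=(2\epsilon-\gamma-qx)\Omega . \tag{10}
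$$

The physical Hubble rate is

$$
H=\sqrt F\,h\,(1-\beta x). \tag{11}
$$

Since $|\chi'|<1$ and $0\le\epsilon\le3$, solutions exist for all larger $N$. The function $h$ is nonincreasing and $U\le h^2$, as in [5, 7, 8]. Integrating the equation for $x$ gives

$$
\big[3\chi+x\big]_{N_1}^{N_2}=\frac12\int_{N_1}^{N_2}\ell y\,dN+\int_{N_1}^{N_2}\Big(\epsilon x+\frac12q\Omega\Big)dN . \tag{12}
$$

The last integrand is bounded in absolute value by a constant times $\epsilon$.

We shall also use the following consequence of variation of constants.

**(L)** Let $f'=-A_1f+A_2$ with $A_1,A_2$ bounded. Suppose that, outside a set of finite measure, $\liminf A_1>0$ and $A_2/A_1\to f_\infty$. Then $f\to f_\infty$.

Below, $c$ and $C$ denote positive constants.

## III. Phase space analysis: stationary points and their global stability

### A. Convergence to de Sitter

We say that a solution *tends to de Sitter* if it exists for all future $t$ and, for some critical point $\phi_*\in I$ of $U$,

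$$
\phi\to\phi_*,\qquad H\to\sqrt{2V(\phi_*)/F(\phi_*)},\qquad \dot\phi,\ \dot H,\ \rho\to0 . \tag{13}
$$

Then $G_{eff}$ has a positive limit and the equation of state of the field tends to $-1$. We say that a solution *runs away* if $\phi\to+\infty$ or $\phi\to-\infty$ inside $I$.

**Theorem 1.** *Along every expanding solution, $F$ has at most one zero and is positive after a finite time. The solution either tends to de Sitter or runs away. In particular, if $B=\phi^2$ and $\xi>0$, every expanding solution tends to de Sitter, for every positive potential.*

*Proof.* Where $F\le0$, Eq. (2) gives $H\dot F>0$. Thus $F$ has at most one zero, and it stays positive once it is positive.

Suppose that $F\le0$ throughout the future evolution. Then $\phi$ moves monotonically towards $I$ and remains in a compact subset of $\{E>0\}$. Put $u=\dot\phi/H$. By (5), the quantities $u$, $1/H$ and $\rho/H^2$ are bounded. By (6) and (4), so are $\dot H/H^2$ and $du/d\ln a$. The solution therefore continues to $a=\infty$.

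Since $\int|u|\,d\ln a<\infty$ and $u$ is uniformly continuous in $\ln a$, we have $u\to0$. Equation (2) reads

$$
0<2(V+\rho)/H^2=F+F_\phi u-u^2 .
$$

As $F\le0$, it forces $F\to0$, $H\to\infty$ and $\rho/H^2\to0$. Equation (6) now gives

$$
\frac{d\ln H}{d\ln a}\to-\frac{F_\phi^2}{2E}\Big|_{F=0}=-2,
$$

which contradicts $H\to\infty$. Hence $F$ becomes positive, and we may use (9) and (10).

Next let $N_j\to\infty$ be any sequence on which $\chi$ is bounded. From $U\le h^2$ we get $h_\infty=\lim h>0$, and so $\int^\infty\epsilon\,dN<\infty$. On the intervals $[N_j,N_j+1]$ the field is uniformly bounded, and hence so is $\epsilon'$. It follows that

$$
\epsilon(N_j)\to0,\qquad U(\chi(N_j))\to h_\infty^2 . \tag{14}
$$

Suppose that $\chi$ has no limit in $[-\infty,\infty]$. Then it crosses some compact interval $J$ of positive length from left to right at arbitrarily late times. By (14), $U$ is constant on $J$, so $\ell=0$ there. Apply (12) to these crossings. The left side tends to $3|J|$ and the right side to zero, a contradiction.

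If the limit of $\chi$ is finite, (14) gives $x,\Omega\to0$ and $y\to1$. Then $x'\to\ell(\phi_*)/2$, so $\ell(\phi_*)=0$. Also $\dot N$ has a positive limit, so $t\to\infty$. Equation (11) and its derivative give (13).

If the limit is infinite, $\phi$ tends to an end of $I$. This end is not finite, because $U\to\infty$ at a finite end while $U\le h^2$ is bounded. Finally, $I$ is bounded when $B=\phi^2$ and $\xi>0$. ∎

The possibility of a sign change of $G_{eff}$ in isotropic models is well known, as is the fact that anisotropy makes it singular [12]. Theorem 1 shows that the change is unavoidable for expanding flat isotropic data with $G_{eff}<0$.

### B. A necessary and sufficient condition

We discuss runaway to the right. The other direction follows by $\phi\to-\phi$. The criterion uses the Hamilton–Jacobi form [13] of the vacuum equations,

$$
W_\chi=-3\sqrt{W^2-U},\qquad W>\sqrt U . \tag{15}
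$$

**Theorem 2.**

*(a) Let $w\ge0$. The following are equivalent: some expanding solution runs away to the right; some vacuum solution does so; Eq. (15) has a solution on a half-line $[\chi_0,\infty)$. Hence all expanding solutions tend to de Sitter if and only if (15) has no such solution for $U(\chi)$ and none for $U(-\chi)$.*

*(b) For any $w$, no solution runs away to the right if $U$ is eventually nondecreasing or is unbounded as $\chi\to\infty$. If $U_\chi<0$ for all large $\chi$, a nonempty open set of data runs away.*

*(c) Let $B=\phi^2$, $\xi<0$ and $-1<w<0$. There is a smooth positive potential for which every expanding vacuum solution tends to de Sitter, while a solution with $\rho>0$ runs away.*

*Proof of (a).* A solution of (15) on a half-line defines a vacuum runaway through $h=W$ and $\chi'=\sqrt{1-U/W^2}$.

Conversely, consider a vacuum runaway. It is not stationary, so the zeros of $x$ are simple and $h$ strictly decreases. At such a zero $h^2=U$, so the field never returns to that position. Since $\chi\to\infty$, it has no local maximum. Thus $x>0$ eventually, and $h$, as a function of $\chi$, solves (15).

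It remains to consider a runaway with $\rho>0$. Since $\gamma\ge3$,

$$
\epsilon^2\ge\Big(3x^2+\frac32\Omega\Big)^2>9x^2(x^2+\Omega),
$$

and therefore

$$
h'<-3|x|\sqrt{h^2-U}. \tag{16}
$$

Choose $N_0$ such that $\chi\ge\chi_0:=\chi(N_0)$ at all later times. Let $W$ solve (15) with $W(\chi_0)>h(N_0)$, on its maximal interval $[\chi_0,\chi_1)$. At a first zero of $W(\chi)-h$, inequality (16) would give $(W-h)'>0$, which is impossible. Hence $h<W$ until the field reaches $\chi_1$.

If $\chi_1$ were finite, maximality would give $W^2\to U(\chi_1)$. On the first arrival of the field at $\chi_1$ we would then have $h^2\le U$, contradicting $\Omega>0$. Thus $\chi_1=\infty$. The last assertion follows from Theorem 1.

*Proof of (b).* The unbounded case follows from $U\le h^2$. If $U$ is eventually nondecreasing, a runaway would have $h_\infty>0$, $\int^\infty\epsilon\,dN<\infty$ and eventually $\ell\le0$. Then (12) bounds $\chi$ from above, a contradiction.

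If $U_\chi<0$ on $[\chi_0,\infty)$, take data with $\chi>\chi_0$ and $h^2<U(\chi_0)$. The field never reaches $\chi_0$, and there is no critical point to its right. It runs away by Theorem 1.

*Proof of (c).* We prescribe a runaway solution that almost stops infinitely often, and reconstruct the potential from it.

For this coupling, $q>0$ when $\phi>0$, and $q\to\bar q>0$ as $\chi\to\infty$. Since $0<\gamma<3$, we can choose $x_0>0$ with

$$
3x_0<\bar q,\qquad 12x_0^2<\gamma,\qquad \gamma+\bar qx_0<3 . \tag{17}
$$

Take a smooth function $x(N)\in(0,x_0]$ on $N\ge0$. Require that $x=x_0$ outside the intervals $|N-j|<2^{-j-1}$, and that $x(j)=x_0e^{-j^2}$, for $j=1,2,\dots$. These intervals have finite total length.

Define $\chi$ by $\chi'=x$, starting at a positive value of $\phi$. Then $\chi\to\infty$. Solve the equations for $\Omega$ and $h$ with $\Omega(0)=1/4$ and $h(0)=1$. By (17), $-C\le\Omega'/\Omega\le-\gamma/4$. Thus $y:=1-x^2-\Omega$ is positive, $\Omega\to0$, and $x(j)^2/\Omega(j)\to0$.

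Define $U(\chi(N))=h^2y$, and extend it to a smooth positive function with $U\to\infty$ as $\chi\to-\infty$. The equation for $y$ holds by definition. The equation for $x$ follows by differentiating the constraint, since $x>0$. We have obtained a runaway solution for $V=F^2U/2$.

Suppose that (15) has a solution $W$ on a half-line. Evaluate it along the solution just constructed, and set

$$
Z=W^2/h^2,\qquad v=\sqrt{1-y/Z}\in(0,1),\qquad \zeta=Z-1+\Omega .
$$

Then

$$
x^2+\zeta=Zv^2>0. \tag{18}
$$

We also have $Z'=(2\epsilon-6xv)Z$ and $Z(v^2-x^2)=(1-x^2)\zeta+x^2\Omega$. With $k=6x/(x+v)\in(0,6)$, these give the exact equation

$$
\zeta'=-\big[k(1-x^2)-\gamma\Omega\big]\zeta+\big[(6-k)x^2-qx\big]\Omega . \tag{19}
$$

Outside the short intervals, $k\ge6x_0/(1+x_0)$. Hence $\zeta\to0$ by (L). It follows that $Z\to1$, and that $v\to x_0$ and $k\to3$ outside those intervals. Applying (L) to the equation for $\zeta/\Omega$ now gives

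$$
\frac\zeta\Omega\to\frac{x_0(3x_0-\bar q)}{3+3x_0^2-\gamma-\bar qx_0}<0 .
$$

Thus $x^2+\zeta<0$ at $N=j$ for large $j$, contradicting (18).

By the vacuum part of (a), no vacuum solution runs away to the right. By (b), none runs away to the left. Theorem 1 completes the proof. ∎

### C. Stationary points at infinity

Consider a solution that runs away to the right. Assume that, as $\chi\to\infty$,

$$
\beta\to\bar\beta,\qquad \ell\to\bar\ell\in[-\infty,\infty]. \tag{20}
$$

Theorem 2(b) gives $\bar\ell\ge0$. Also $\bar\beta\ge0$, since otherwise $(\sqrt F)_\phi=\beta/\sqrt{1-\beta^2}$ would force $F$ to vanish at a finite value of $\phi$. Put $\bar q=(4-\gamma)\bar\beta$ and $D=\bar\ell-\bar q$. Note that $\bar q<6-\gamma$.

**Theorem 3.** *Under (20), every runaway solution with $\rho>0$ has $(x,\Omega)\to(x_*,\Omega_*)$, where the limit is the following.*

1. *Field domination. If $\bar\ell D\le6\gamma$, then $x_*=x_1:=\bar\ell/6$ and $\Omega_*=0$.*
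2. *Scaling. If $\bar\ell<\infty$, $\bar\ell D>6\gamma$ and $\bar qD<\gamma(6-\gamma)$, then $x_*=x_2:=\gamma/D$ and $\Omega_*=(\bar\ell D-6\gamma)/D^2$.*
3. *Fluid and kinetic domination. If $\bar q>0$ and $\bar qD\ge\gamma(6-\gamma)$, with $\bar\ell=\infty$ allowed, then $x_*=x_3:=\bar q/(6-\gamma)$ and $\Omega_*=1-x_3^2$.*
4. *Fluid domination. If $\bar\ell=\infty$ and $\bar q\le0$, then $x_*=0$ and $\Omega_*=1$.*

*In vacuum, $x\to\min(\bar\ell/6,1)$.*

In case 4 with $\bar q<0$, the fluid pushes the field against an ever steeper wall, and the field may bounce infinitely often. Steep potentials and matter induced minima are usually studied under conditions on $UU_{\chi\chi}/U_\chi^2$ or an adiabatic assumption [14, 15]. We need neither.

*Proof.* Put $\theta=\operatorname{artanh}x$ and $\sigma=\Omega/(y+\Omega)$. For $\rho>0$, also put $r=\ln(\Omega/y)$. From (10),

$$
2\theta'=(1-\sigma)(\ell-6x)+\sigma\big(q-(6-\gamma)x\big),\qquad r'=(\ell-q)x-\gamma . \tag{21}
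$$

The first equation has the form $2\theta'=(6-\gamma\sigma)(X-x)$, where $X$ is a convex combination of $\ell/6$ and $q/(6-\gamma)$. Since $6-\gamma\sigma\ge6-\gamma>0$,

$$
\liminf x\ge\min(1,\liminf X),\qquad \limsup x\le\max(-1,\limsup X). \tag{22}
$$

Taking $\sigma=0$ proves the vacuum statement. From now on $\rho>0$.

For finite $\bar\ell$ we use two algebraic facts, which follow from $x_3<1$ and $6(x_1-x_3)=D-\gamma x_3$:

$$
\bar\ell\ge6\ \Rightarrow\ D>\gamma,\qquad\qquad D\ge\gamma\ \Rightarrow\ x_1>x_3 . \tag{23}
$$

In particular, the conditions of case 3 imply $\bar\ell D>6\gamma$, so the four cases are disjoint.

*Step 1: $\bar\ell D<6\gamma$.* Here $x_1<1$ by (23). We claim that $\limsup r'<0$.

- If $D\le0$, then $\bar q\ge\bar\ell\ge0$, so $\liminf x\ge0$ by (22), and the claim follows.
- If $0<D<\gamma$, it follows from $|x|<1$.
- If $D\ge\gamma$, then (22) and (23) give $\limsup r'\le Dx_1-\gamma<0$.

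Thus $\sigma\to0$, and (22) gives $x\to x_1$.

*Step 2: $6\gamma\le\bar\ell D<\infty$.* By (23) we have $D>\gamma$. Hence $0<x_2<1$, $x_2\le x_1$ and $x_3<x_1$. If $x_3>x_2$, then (22) gives $\liminf r'>0$, so $\sigma\to1$ and $x\to x_3$.

Otherwise $x_3\le x_2\le x_1$. Choose $\sigma_*\in[0,1]$ for which the limiting value of $X$ is $x_2$. Explicitly, $\sigma_*(1-x_2^2)=(\bar\ell D-6\gamma)/D^2$. Set

$$
g=1-x_2x,\qquad T=\frac{x-x_2}{g}=\tanh(\theta-\operatorname{artanh}x_2),\qquad \Delta=\sigma-\sigma_* .
$$

Then $1-x_2\le g\le2$, and (21) becomes

$$
2\theta'=-g\big[(6-\gamma\sigma_*)T+D\Delta\big]+o(1),\qquad r'=gDT+o(1). \tag{24}
$$

We adapt the monotone functions used for exact exponential potentials [11]. With $0\ln0=0$, let

$$
L=-\ln(1-T^2)+\sigma_*\ln\frac{\sigma_*}{\sigma}+(1-\sigma_*)\ln\frac{1-\sigma_*}{1-\sigma}.
$$

This function satisfies $L\ge T^2+2\Delta^2$, $\partial_\theta L=2T$ and $\partial_rL=\Delta$. Using (24), $T'=(1-T^2)\theta'$ and $\sigma'=\sigma(1-\sigma)r'$, we find

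$$
L'=-g(6-\gamma\sigma_*)T^2+o(1),\qquad (T\Delta)'\le-c\Delta^2+CT^2+o(1).
$$

For small $\eta>0$, the function $\tilde L=L+\eta T\Delta$ therefore obeys

$$
\tilde L\ge\tfrac12(T^2+\Delta^2),\qquad \tilde L'\le-c(T^2+\Delta^2)+o(1).
$$

Moreover, $\tilde L\to0$ as $(T,\Delta)\to0$, also when $\sigma_*$ is $0$ or $1$. Given $\delta>0$, the derivative $\tilde L'$ is thus below a negative constant at all late times at which $\tilde L\ge\delta$. Hence $\tilde L\to0$. This proves case 2 and the boundary values of cases 1 and 3.

*Step 3: $\bar\ell=\infty$, $\bar q>0$.* By (22), $\liminf x\ge x_3>0$. Thus $r'\ge c\ell$ eventually, $\sigma\to1$, and

$$
\int^\infty(1-\sigma)\ell\,dN\le C\int^\infty e^{-r}r'\,dN<\infty .
$$

The function $\tilde\theta=\theta+\frac12\int_N^\infty(1-\sigma)\ell$ satisfies $2\tilde\theta'=(6-\gamma)(x_3-\tanh\tilde\theta)+o(1)$. Hence $x\to x_3$.

*Step 4: $\bar\ell=\infty$, $\bar q\le0$.* Equation (12) bounds $\int_N^{N+1}\ell y$. Since $\ell\to\infty$,

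$$
\int_N^{N+1}y\to0 . \tag{25}
$$

Equations (9) and (10) also give

$$
(-\ln\Omega)'=-(6-\gamma)(1-\Omega)+6y+qx . \tag{26}
$$

We shall construct times $N_j$ with $N_{j+1}\ge N_j+1$, and a locally Lipschitz function $P\ge-\ln\Omega$ with equality at each $N_j$, such that almost everywhere

$$
P'\le-(6-\gamma)(1-\Omega)+f,\qquad f\ge0,\qquad \eta_j:=\int_{N_j}^{N_{j+1}}f\to0 . \tag{27}
$$

If $\bar q=0$, take $P=-\ln\Omega$, $N_j=j$ and $f=6y+|q|$.

If $\bar q<0$, restrict to times so late that $q<0$ and $\ell>0$. Define

$$
m(N)=\min_{\tilde N\ge N}\chi(\tilde N),\qquad P=-\ln\Omega+\int_{m(N)}^{\chi(N)}|q|\,d\chi .
$$

The function $m$ is Lipschitz and nondecreasing. The term $qx$ in (26) cancels in $P'$, so the differential inequality in (27) holds with $f=6y$. The set $\mathcal Z=\{N:\chi=m\}$ is closed and unbounded. Choose $N_0\in\mathcal Z$, and let $N_{j+1}$ be the first point of $\mathcal Z$ in $[N_j+1,\infty)$.

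To estimate $\eta_j$, let $(N_-,N_+)$ be a gap of $\mathcal Z$. In the gap, $\chi\ge\chi(N_+)$, so $U(\chi)\le U(\chi(N_+))\le h(N_+)^2$. We have $2\epsilon\ge\gamma(1-y)$, and the integral in (25) is eventually at most $1/2$. Hence, in late gaps,

$$
y(N)\le\exp\Big(-2\int_N^{N_+}\epsilon\Big)\le e^{-\gamma(N_+-N-1)/2}.
$$

For any fixed $K$, the part of the gap before $N_+-K$ contributes at most $Ce^{-\gamma K/2}$ to $\int y$. The remaining part contributes $o(1)$ as $N_-\to\infty$, by (25). Thus the integral of $y$ over a gap tends to zero, however long the gap is. Each interval $[N_j,N_{j+1}]$ consists of a unit interval and part of at most one gap, so $\eta_j\to0$.

We now conclude from (27). Since $\Omega'$ is bounded, $\int_{N_j}^{N_j+1}(1-\Omega)\ge c\,(1-\Omega(N_j))^2$. The numbers $P_j=P(N_j)\ge0$ therefore satisfy

$$
P_{j+1}\le P_j-c\,(1-e^{-P_j})^2+\eta_j .
$$

For large $j$, the sequence drops by a fixed amount whenever $P_j\ge\delta$, and it can rise by at most $\eta_j$. Hence $P_j\to0$. Finally, $0\le-\ln\Omega\le P\le P_j+\eta_j$ on $[N_j,N_{j+1}]$. Thus $\Omega\to1$ and $x\to0$. ∎

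To return to physical time, note that

$$
\frac{d}{dt}\frac1{\dot N}=\epsilon-\beta x\ \to\ \nu:=3x_*^2+\frac\gamma2\Omega_*-\bar\beta x_* .
$$

For $\nu\ne0$, put $\alpha=(1-\bar\beta x_*)/\nu$. If $\nu>0$, then $t\to\infty$ and $tH\to\alpha$ by (11). If $\nu<0$, the solution ends in a Big Rip at a finite time $t_s$, with $(t-t_s)H\to\alpha$.

For $B=\phi^2$, $\xi<0$ and $\phi V_\phi/V\to n\in[-\infty,4]$, one has

$$
\bar\beta^2=\frac{6\xi}{6\xi-1},\qquad \bar\ell=(4-n)\bar\beta .
$$

The exponents in the four cases are then

$$
\alpha_1=\frac{2[(n+2)\xi-1]}{\xi(n-2)(n-4)},\quad 
\alpha_2=\frac{2n}{3(1+w)(n-2)},\quad 
\alpha_3=\frac{2(1-w-4\xi)}{3(1-w^2)-16\xi},\quad 
\alpha_4=\frac2{3(1+w)} . \tag{28}
$$

These are the known vacuum and scaling laws [1, 2], Nariai's Brans–Dicke law [16], and the Friedmann law. The values $n=2$ and $n=4$ give $\nu=0$.

For the applications we also need the linearization of the system for $(\chi,x,\Omega)$ at a de Sitter point. Its eigenvalues are

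$$
\mu_1=-\gamma,\qquad \mu_{2,3}=-\frac32\pm\frac12\sqrt{9-2U_{\chi\chi}/U}. \tag{29}
$$

A nondegenerate maximum of $U$ is thus a hyperbolic saddle. By the stable manifold theorem, the data tending to it have measure zero. The same holds within the vacuum plane.

### D. Model 1: $B(\phi)=\phi^2$, $V(\phi)=V_0(1+\phi^p)^2$

Let $V_0>0$ and let $p\ge2$ be even. On $I$, the derivative $U_\phi$ has the sign of

$$
\phi\big[p\,\phi^{p-2}F+12\xi(1+\phi^p)\big]=\phi\big[p\,\phi^{p-2}+12\xi-6\xi(p-2)\phi^p\big]. \tag{30}
$$

Theorems 1–3 and Eq. (29) give four cases.

1. If $\xi\ge0$, or if $p=2$ and $\xi>-1/6$, every expanding solution tends to de Sitter with $\phi_*=0$, $H^2=2V_0$ and $G_{eff}=G$.
2. If $p\ge4$ and $\xi<0$, every expanding solution tends to de Sitter. Almost every solution tends to one of the two nonzero roots of (30), and the others tend to $\phi=0$.
3. If $p=2$ and $\xi=-1/6$, then $U$ is constant. Every expanding solution tends to de Sitter, with $\phi_*$ depending on the data.
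4. If $p=2$ and $\xi<-1/6$, the only critical point is the saddle $\phi=0$. Every solution off its stable manifold runs away, with $\bar\ell=0$ and $x,\Omega\to0$.

The limit in the last case is the stationary point with a zero eigenvalue in [3]. To find its physical meaning, put $b=-6\xi>1$ and take $\phi\to+\infty$. From (7),

$$
\ell\phi^2\to\frac{4\bar\beta(b-1)}b,\qquad (\ln\phi)'=(\bar\beta+o(1))\,x\to0,\qquad \bar\beta^2=\frac b{b+1}.
$$

If $\rho>0$, the logarithmic derivative of $\phi^2\Omega$ tends to $-\gamma$. So $\phi^2\Omega\to0$ in all cases, and (10) gives

$$
(\phi^2x)'=-(3+o(1))\,\phi^2x+\frac{2\bar\beta(b-1)}b+o(1).
$$

By (L), $\phi^2x\to2\bar\beta(b-1)/(3b)$, and hence $(\phi^2)'\to4(b-1)/[3(b+1)]$. Since $\dot N\sim H\sim\sqrt{2V_0/b}\,\phi$, the velocity $\dot\phi$ has a positive limit. Therefore $t\to\infty$ and

$$
\frac Ht\to\frac{4V_0(b-1)}{3b(b+1)},\qquad G_{eff}\sim\text{const}\cdot t^{-2}. \tag{31}
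$$

For $p=2$, this point thus attracts almost all solutions when $\xi<-1/6$, and none otherwise. It is not a de Sitter state, because $H$ diverges. The law $H\propto t$ is of the Ruzmaikin type discussed in [5].

### E. Model 2: $B(\phi)=\phi^2$, $V(\phi)=V_0e^{\lambda\phi^2}$

Let $V_0>0$. In this model

$$
\frac{d\ln U}{d(\phi^2)}=\lambda+\frac{12\xi}F .
$$

The right side equals $\lambda+12\xi$ at the origin and increases strictly with $\phi^2$ on $I$ when $\xi\ne0$. Apart from the case $\xi=\lambda=0$, nonzero critical points in $I$ exist exactly when $\xi\lambda<0$ and $\lambda+12\xi<0$. They are minima of $U$, with

$$
\phi_*^2=\frac{\lambda+12\xi}{6\xi\lambda},\qquad \frac{G_{eff}}G=-\frac\lambda{12\xi},\qquad H_*^2=-\frac{\lambda V_0}{6\xi}\,e^{\lambda\phi_*^2}. \tag{32}
$$

Theorems 1–3 give the following classification.

| Parameters | Future of expanding solutions |
|---|---|
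| $\xi=\lambda=0$ | All tend to de Sitter, with $\phi_*$ depending on the data. |
| $\lambda+12\xi\ge0$, $(\xi,\lambda)\ne(0,0)$ | All tend to de Sitter at $\phi=0$. |
| $\lambda+12\xi<0$, $\xi\lambda<0$ | All tend to de Sitter, almost all at (32). |
| $\lambda=0$, $\xi<0$ | Almost all run away, with $tH\to(2\xi-1)/(4\xi)$. |
| $\lambda<0$, $\xi<0$, $w<1/3$ | Almost all run away, with $tH\to\alpha_3$ if $\rho>0$. |
| $\lambda<0$, and either $\xi=0$, or $\xi<0$ with $w\ge1/3$ | Almost all run away, with $tH\to\alpha_4$ if $\rho>0$. |

The exceptional solutions tend to the saddle at $\phi=0$. In the last two rows, vacuum runaways have $tH\to(1-\bar\beta)/(3-\bar\beta)$.

In particular, **every expanding solution tends to de Sitter if and only if $\xi>0$, or $\lambda>0$, or $\xi=\lambda=0$.**

The point (32) is the one found in [3], and (29) reproduces the eigenvalues given there. However, the example $\lambda=\xi=2$ used in [3] lies outside its range of existence. For these values (32) gives $G_{eff}=-G/12$ and $H_*^2<0$. The actual attractor is $\phi=0$, with $H^2=2V_0$ and $G_{eff}=G$, and it attracts every expanding solution.

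## IV. Conclusion

We have replaced the local stability analysis of the nonminimally coupled system by statements about all of its expanding solutions. For quadratic coupling with $\xi>0$, a de Sitter future with $G_{eff}>0$ holds for every positive potential and either initial sign of $G_{eff}$. For general couplings and $w\ge0$, the vacuum equation (15) decides whether all solutions have such a future, and this range of $w$ cannot be extended downwards. When the field runs away and the limits (20) exist, its asymptotic regime is given by Theorem 3, however steep the potential is.

The results assume a flat isotropic background and $V>0$. They do not cover Model 1 with odd $p$, where the potential has a zero. A necessary and sufficient condition for arbitrary potentials with $w<0$ remains open, and Theorem 2(c) shows that it must depend on the fluid.

## References

[1] L. Amendola, Phys. Rev. D **60**, 043501 (1999) [astro-ph/9904120].

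[2] M. Sami, M. Shahalam, M. Skugoreva, A. Toporensky, Phys. Rev. D **86**, 103532 (2012) [arXiv:1207.6691].

[3] M. Shahalam, R. Myrzakulov, M. Yu. Khlopov, *Late time evolution of a nonminimally coupled scalar field system*, arXiv:1905.06856.

[4] M. Shahalam, S. Myrzakul, arXiv:2011.06930.

[5] M. A. Skugoreva, A. V. Toporensky, S. Yu. Vernov, Phys. Rev. D **90**, 064044 (2014) [arXiv:1404.6226].

[6] L. Järv, A. Toporensky, *Global portraits of nonminimal inflation*, arXiv:2104.10183.

[7] A. D. Rendall, Class. Quantum Grav. **21**, 2445 (2004) [gr-qc/0403070].

[8] R. Bieli, Class. Quantum Grav. **23**, 5983 (2006) [gr-qc/0606113]; astro-ph/0612382.

[9] C. R. Fadragas, G. Leon, *Some remarks about non-minimally coupled scalar field models*, arXiv:1405.2465.

[10] H. Ringström, Invent. Math. **173**, 123 (2008).

[11] A. Alho, W. C. Lim, C. Uggla, *Cosmological global dynamical systems analysis*, arXiv:2201.07596.

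[12] A. A. Starobinsky, Pis'ma Astron. Zh. **7**, 67 (1981).

[13] D. S. Salopek, J. R. Bond, Phys. Rev. D **42**, 3936 (1990).

[14] M. A. Skugoreva, M. Sami, N. Jaman, *Emergence of cosmological scaling behavior in asymptotic regime*, arXiv:1901.06036.

[15] S. Das, P. S. Corasaniti, J. Khoury, Phys. Rev. D **73**, 083509 (2006) [astro-ph/0510628].

[16] H. Nariai, Prog. Theor. Phys. **40**, 49 (1968).
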